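# Interference and Broadcast Channels with Confidential Messages: A Short Proof of the Secrecy Rate Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the inner bounds of Liu, Marić, Spasojević and Yates for discrete memoryless *interference* and *broadcast* channels with two mutually confidential messages. We draw one block from the target distribution and *plant* each auxiliary sequence at a random position in a random codebook. A single application of Jensen's inequality then controls both decoding and leakage. For the broadcast channel, the two leakage bounds already imply that the two bin indices are nearly uniform and independent, so the indices can be coupled to the messages. The proof needs no double binning, typical sets, packing lemma or mutual covering lemma. It also shows that the error probability and the unnormalized leakage decay exponentially.

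## I. Introduction

A signal meant for one receiver is usually heard by others. Wyner [1] showed that channel noise can keep its content secret, and Csiszár and Körner [2] extended this to an arbitrary pair of receivers. Liu, Marić, Spasojević and Yates [3] considered two messages, each to be hidden from the receiver of the other. Their main coding theorem [3, Theorem 4] is an inner bound for the broadcast channel, and [3, Theorem 2] is its counterpart for the interference channel. Their broadcast code uses *double binning* to combine Wyner's randomization with Marton's joint encoding [4].

Such a code is hard to analyze because the selected pair of codewords depends on both codebooks. Goldfeld, Kramer and Permuter [5] explained this difficulty and met it with a likelihood encoder and a uniform approximation lemma. Bjelaković, Mohammadi and Stańczak [6] strengthened the bound to strong secrecy by combining mutual covering, packing and resolvability. Recently, Belzig, Ghosal, Salek and Smith [7] extended it to quantum outputs. They use a second-moment comparison with a planted distribution, a packing lemma and a bipartite resolvability theorem. The shortest earlier route we know is the random binning method of Yassaee, Aref and Gohari [8]. It rests on two coding theorems, the Slepian–Wolf theorem and an independence theorem for bin indices, and its total variation estimates must then be converted to equivocation.

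In this paper, we prove both inner bounds from one random-coding estimate: a bound on how much a list containing a planted codeword reveals about a correlated observation. For the whole codebook, this estimate and the chain rule give reliability. For one bin, it gives secrecy. Joint encoding needs no further estimate, because two indices that are each nearly uniform given the other are nearly uniform as a pair.

The ingredients have precedents. The estimate is the resolvability bound of Hayashi [9] and Hou and Kramer [10], and is a classical form of the convex-split lemma [11], which Wilde [12] applied to wiretap coding. Jensen's inequality is applied to decoding in [13]. Starting from an i.i.d. source, reversing the encoder and fixing the shared randomness is the plan of [8], where a random codebook is also read as the public message of a key agreement. The planted distribution for two codebooks appears in [7]. Our contribution is to work entirely under that distribution, where the separate packing, covering and bipartite resolvability arguments become unnecessary.

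Sec. II fixes the notation and the channel models, and Sec. III states the results. Sec. IV proves them, using one lemma whose proof is in the Appendix. Sec. V concludes.

## II. Definitions and Notations

### A. Notations

All alphabets are finite and logarithms are natural. Boldface letters denote sequences of length $n$, and $h$ is the binary entropy function. For $t\in\{1,2\}$ we write $\bar t=3-t$. Randomness is *fresh* if it is independent of everything already defined.

Besides the basic properties of entropy and Fano's inequality [14], we use two textbook facts. Two distributions at total variation distance $d$ satisfy $D(P\|Q)\ge 2d^2$ (Pinsker's inequality). They can also be coupled so that they disagree with probability $d$.

### B. The Interference Channel with Confidential Messages

The interference channel with confidential messages (IC-CM) is a memoryless channel $P(y_1,y_2|x_1,x_2)$. The messages $W_1,W_2$ are independent, and $W_t$ is uniform on $\{1,\dots,M_t\}$. Transmitter $t$ uses a stochastic encoder $f_t(\mathbf x_t|w_t)$, and receiver $t$ estimates $W_t$ from $\mathbf Y_t$. Let $P_e^{(n)}$ be the larger of the two average error probabilities.

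As in [3], a pair $(R_1,R_2)$ is *achievable* if for every $\epsilon>0$ some code satisfies, for $t=1,2$,

$$M_t\ge e^{nR_t},\qquad P_e^{(n)}\le\epsilon,\qquad nR_t-H(W_t|\mathbf Y_{\bar t})\le n\epsilon. \tag{1}$$

The capacity region $\mathbb C_{\rm IC}$ is the closure of the set of achievable pairs.

### C. The Broadcast Channel

The broadcast channel with confidential messages (BC-CM) is a memoryless channel $P(y_1,y_2|x)$ with one stochastic encoder $f(\mathbf x|w_1,w_2)$. The other definitions are unchanged, and the capacity region is denoted by $\mathbb C_{\rm BC}$.

## III. Main Results

### A. Interference Channel with Confidential Messages

**Theorem 1** [inner bound for IC-CM; 3, Theorem 2]. *For every distribution*

$$P(u)P(v_1|u)P(v_2|u)P(x_1|v_1)P(x_2|v_2)P(y_1,y_2|x_1,x_2), \tag{2}$$

*the region $\mathbb C_{\rm IC}$ contains all pairs with*

$$0\le R_t\le I(V_t;Y_t|U)-I(V_t;Y_{\bar t}|V_{\bar t},U),\qquad t=1,2.$$

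*Proof:* See Secs. IV-A and IV-B.

### B. Broadcast Channel with Confidential Messages

**Theorem 2** [inner bound for BC-CM; 3, Theorem 4]. *For every distribution*

$$P(u)P(v_1,v_2|u)P(x|v_1,v_2)P(y_1,y_2|x), \tag{3}$$

*the region $\mathbb C_{\rm BC}$ contains all pairs with*

$$0\le R_t\le I(V_t;Y_t|U)-I(V_1;V_2|U)-I(V_t;Y_{\bar t}|V_{\bar t},U),\qquad t=1,2.$$

*Proof:* See Secs. IV-A and IV-C.

Put $Z_t=(V_{\bar t},Y_{\bar t})$. By the chain rule, the upper limit in both theorems equals

$$R_t^*=I(V_t;Y_t|U)-I(V_t;Z_t|U).$$

Call $(R_1,R_2)$ *admissible* if, for each $t$, either $R_t=0$ or $0<R_t<R_t^*$. For each admissible pair we construct codes with $M_t=\lceil e^{nR_t}\rceil$ such that

$$P_e^{(n)}\to0\quad\text{and}\quad I(W_t;\mathbf Y_{\bar t},W_{\bar t})\to0\quad\text{exponentially in }n. \tag{4}$$

This implies (1). It also implies both theorems, since a pair in either region becomes admissible when multiplied by any $\lambda\in(0,1)$.

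*Remark 1:* In [3], every pair in these regions is called achievable. On the boundary this must be read in the sense of the closure, as above. For example, let $Y_2$ be constant and let $Y_1$ be a binary input erased with probability $1/2$. The region contains $(\frac12\ln2,0)$. With probability at least $1/4$, at most $(n-1)/2$ symbols survive, so every code with $M_1\ge2^{n/2}$ has error probability at least $(1-2^{-1/2})/4$.

*Remark 2:* We do not reprove the converse results of [3]. One of them, the outer bound for the IC-CM [3, Theorem 1], does not hold as stated. The Appendix gives a short counterexample, which is not used in the proofs.

## IV. Inner Bound

### A. Planted Codebooks

Let $(U,V,B)$ be jointly distributed. To *plant* $V$ in a list $C$ of length $m$, choose a uniform position $S$, set $C(S)=V$, and fill the other positions with independent draws from $P_{V|U}(\cdot|U)$. All of these choices use fresh randomness. Since $V$ has the same conditional law as the other entries,

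$$P(s,c|u)=\frac1m\prod_{i=1}^mP_{V|U}(c(i)|u). \tag{5}$$

In particular, $S$ is uniform and independent of $(U,C)$.

**Lemma 1.** *Let $r=P(B|V,U)/P(B|U)$. Then*

$$I(C;B|U)\le\mathsf E\ln(1+r/m), \tag{6}$$

$$H(S|B,C,U)\le\mathsf E\ln(1+m/r). \tag{7}$$

*Proof:* See the Appendix, where (7) is obtained from (6) by the chain rule.

We treat the two channels together, since (2) is a special case of (3) with $X=(X_1,X_2)$. Fix an admissible pair. If $R_t>0$, choose $\rho_t$ with

$$I(V_t;Z_t|U)<\rho_t<I(V_t;Y_t|U)-R_t, \tag{8}$$

and set $L_t=\lceil e^{n\rho_t}\rceil$.

- **[source]** Draw $(\mathbf U,\mathbf V_1,\mathbf V_2,\mathbf X,\mathbf Y_1,\mathbf Y_2)$ as $n$ independent copies of (3).
- **[codebook generation]** Separately for each $t$, plant $\mathbf V_t$, given $\mathbf U$, in an array $C_t$ with $M_t$ rows (bins) and $L_t$ columns. Let $K_t$ be the index of the row in which it is planted, and let $A_t$ be that row. Put $J=(\mathbf U,C_1,C_2)$.

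If $R_t=0$, take $K_t$ and $C_t$ to be constants. The left sides of (9) and (10) below are then zero for that $t$. Otherwise write $r_t(\mathbf B)=P(\mathbf B|\mathbf V_t,\mathbf U)/P(\mathbf B|\mathbf U)$.

#### 1) Error Probability Analysis

The planted position determines $K_t$, so (7) gives

$$H(K_t|\mathbf Y_t,J)\le\mathsf E\ln\Bigl(1+\frac{M_tL_t}{r_t(\mathbf Y_t)}\Bigr). \tag{9}$$

#### 2) Equivocation Calculation

We have

$$\begin{aligned}
\ln M_t-H(K_t|\mathbf Y_{\bar t},K_{\bar t},J)
&\overset{(a)}\le\ln M_t-H(K_t|\mathbf Z_t,C_t,\mathbf U)\\
&\overset{(b)}\le I(K_t,C_t;\mathbf Z_t|\mathbf U)\\
&\overset{(c)}=I(A_t;\mathbf Z_t|\mathbf U)\\
&\overset{(d)}\le\mathsf E\ln\Bigl(1+\frac{r_t(\mathbf Z_t)}{L_t}\Bigr).
\end{aligned} \tag{10}$$

The steps are justified as follows.

- (a) The pair $(K_{\bar t},C_{\bar t})$ is generated from $(\mathbf U,\mathbf V_{\bar t})$ with fresh randomness, and $\mathbf Z_t=(\mathbf V_{\bar t},\mathbf Y_{\bar t})$.
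- (b) By (5), $H(K_t|C_t,\mathbf U)=\ln M_t$, so the preceding expression equals $I(K_t;\mathbf Z_t|C_t,\mathbf U)$.
- (c) The pair $(K_t,C_t)$ determines $A_t$, and is generated from $(A_t,\mathbf U)$ with fresh randomness.
- (d) The row $A_t$ is a list of length $L_t$ in which $\mathbf V_t$ is planted, so (6) applies.

By (8) and $M_tL_t\le4e^{n(R_t+\rho_t)}$, the right sides of (9) and (10) are each at most $\mathsf E\ln(1+4e^{\xi_1+\dots+\xi_n})$, for some i.i.d. finite-valued $\xi_i$ with negative mean. Choose $s\in(0,1]$ so small that $\mathsf Ee^{s\xi_1}<1$. Since $s\ln(1+x)\le\ln(1+x^s)\le x^s$, this expectation is at most $(4/s)(\mathsf Ee^{s\xi_1})^n$. Hence

$$\delta:=\sum_{t=1}^2\Bigl[H(K_t|\mathbf Y_t,J)+\ln M_t-H(K_t|\mathbf Y_{\bar t},K_{\bar t},J)\Bigr]$$

tends to zero exponentially.

#### 3) Fixing the Codebooks

The number $\delta$ is an average over the values of $J$. Fix a value $j$ that does at least as well as the average. *From now on, all probabilities and entropies are conditional on $J=j$.* Since no entropy of $K_t$ exceeds $\ln M_t$, we have

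$$H(K_t|\mathbf Y_t)\le\delta,\qquad\sum_{t=1}^2\bigl[\ln M_t-H(K_t|\mathbf Y_{\bar t},K_{\bar t})\bigr]\le\delta. \tag{11}$$

Before conditioning, $(J,K_1,K_2)\to\mathbf X\to(\mathbf Y_1,\mathbf Y_2)$ was a Markov chain. Therefore the outputs are still produced from $\mathbf X$ by the given channel, whatever the values of $K_1,K_2$.

- **[decoding]** Receiver $t$ outputs a most likely value $\hat K_t$ of $K_t$ given $\mathbf Y_t$.

Using $1-p\le-\ln p$, we obtain

$$P(\hat K_t\ne K_t)=\mathsf E\bigl[1-\max_kP(k|\mathbf Y_t)\bigr]\le H(K_t|\mathbf Y_t)\le\delta. \tag{12}$$

It remains to turn the indices $K_t$ into messages.

### B. Interference Channel with Confidential Messages

Under (2), the tuples $(K_t,C_t,\mathbf X_t)$, $t=1,2$, are independent given $\mathbf U$. Conditioning each tuple on its own $C_t$ preserves this independence, and $K_t$ remains uniform by (5). So we may take $W_t=K_t$.

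- **[encoding]** Transmitter $t$ uses $f_t(\mathbf x_t|w_t)=P(\mathbf X_t=\mathbf x_t|K_t=w_t)$.

These encoders reproduce exactly the joint law of $(K_1,K_2,\mathbf Y_1,\mathbf Y_2)$. By (11) and (12), both quantities in (4) are at most $\delta$. This proves Theorem 1. ∎

### C. Broadcast Channel with Confidential Messages

Now $K=(K_1,K_2)$ need not be uniform, but secrecy forces it to be nearly so. By (11),

$$H(K_1,K_2)\ge H(K_1|K_2)+H(K_2|K_1)\ge\ln(M_1M_2)-\delta. \tag{13}$$

Thus the divergence of the law of $K$ from the uniform law is at most $\delta$. By Pinsker's inequality and coupling, we can generate from $K$, with fresh randomness, an exactly uniform pair $W=(W_1,W_2)$ such that

$$P(W\ne K)\le\tau:=\sqrt{\delta/2}.$$

- **[encoding]** The transmitter uses $f(\mathbf x|w_1,w_2)=P(\mathbf X=\mathbf x|W=(w_1,w_2))$.

Since $W\to\mathbf X\to(\mathbf Y_1,\mathbf Y_2)$ is a Markov chain, these variables have exactly the law that this encoder induces. By (12), $P_e^{(n)}\le\delta+\tau$.

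For the leakage, the chain rule gives

$$\begin{aligned}
H(K_t|\mathbf Y_{\bar t},K_{\bar t})&\le H(W_{\bar t},W_t,K_t|\mathbf Y_{\bar t},K_{\bar t})\\
&\le H(W_{\bar t}|K_{\bar t})+H(W_t|\mathbf Y_{\bar t},W_{\bar t})+H(K_t|W_t).
\end{aligned}$$

Bound the left side from below by (11), and the first and last terms on the right by Fano's inequality. Once $\tau\le1/2$, this yields

$$I(W_t;\mathbf Y_{\bar t},W_{\bar t})\le\delta+2h(\tau)+\tau\ln(M_1M_2).$$

Both bounds decay exponentially, because $\delta$ does and $\ln(M_1M_2)=O(n)$. This proves (4) and Theorem 2. ∎

## V. Conclusion

Both inner bounds of [3] follow from inequality (6), applied to each codebook and to one of its bins. A single layer of bins hides each index from the other receiver's output and from the other codeword. By (13), hiding it from the other codeword also does the work of Marton's covering step. This accounts for the term $I(V_1;V_2|U)$ in both rate constraints.

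## Appendix

*Proof (Lemma 1):* By (5), $S$ is uniform given $(C,U)$, so $P(b|c,u)=\frac1m\sum_iP_{B|V,U}(b|c(i),u)$. Therefore

$$I(C;B|U)=\mathsf E\ln\Bigl[\frac1m\sum_{i=1}^m\frac{P_{B|V,U}(B|C(i),U)}{P(B|U)}\Bigr].$$

The term with $i=S$ equals $r$. Given $(U,V,B,S)$, every other term has mean

$$\sum_vP(v|U)\,\frac{P(B|v,U)}{P(B|U)}=1.$$

Jensen's inequality gives $I(C;B|U)\le\mathsf E\ln\frac{r+m-1}{m}$, and (6) follows.

The pair $(S,C)$ determines $V$ and is generated from $(U,V)$ with fresh randomness. Hence $I(S,C;B|U)=I(V;B|U)=\mathsf E\ln r$. By the chain rule and (6),

$$\begin{aligned}
H(S|B,C,U)&=\ln m-I(S,C;B|U)+I(C;B|U)\\
&\le\mathsf E\ln\Bigl[\frac mr\Bigl(1+\frac rm\Bigr)\Bigr]=\mathsf E\ln\Bigl(1+\frac mr\Bigr).\qquad∎
\end{aligned}$$

*Example (Remark 2):* This example uses the idea, developed in [15], that a helper's interference is more useful when it has structure. Rates here are in bits.

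Let $X_1,X_2$ be binary. Receiver 1 sees $(X_1,X_2)$ with probability $1/2$ and $X_1\oplus X_2$ otherwise. Independently, receiver 2 sees $X_1\oplus X_2$ with probability $1/2$ and an erasure otherwise.

According to [3, Theorem 1], every pair in $\mathbb C_{\rm IC}$ satisfies

$$R_1\le I(V_1;Y_1|V_2,U)-I(V_1;Y_2|V_2,U)$$

for some distribution $P(u)P(v_1,v_2|u)P(x_1|v_1)P(x_2|v_2)$. For this channel the right side equals $\frac12I(V_1;X_1,X_2|V_2,U)$. This is at most $\frac12$, because $X_2$ is independent of $(V_1,X_1)$ given $(V_2,U)$.

Now apply our Theorem 1 to pairs of channel uses. Let $U$ and $V_2$ be constant, let $V_1$ consist of two uniform input bits, and let transmitter 2 send one uniform bit twice. Receiver 1 learns both bits of $V_1$ with probability $\frac34$ and only their sum otherwise, for a mutual information of $\frac74$. Receiver 2 learns their sum with probability $\frac14$ and nothing otherwise, for a mutual information of $\frac14$. Hence $(\frac34,0)\in\mathbb C_{\rm IC}$, contrary to the bound.

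The step that fails in [3] is the factorization $P(x_1|v_1)P(x_2|v_2)$: conditioning on past and future outputs can make the two inputs dependent.

## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, no. 8, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[3] R. Liu, I. Marić, P. Spasojević, and R. D. Yates, "Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions," *IEEE Trans. Inf. Theory*, vol. 54, no. 6, 2008; arXiv:cs/0702099.

[4] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 3, 1979.

[5] Z. Goldfeld, G. Kramer, and H. H. Permuter, "Broadcast channels with privacy leakage constraints," arXiv:1504.06136.

[6] I. Bjelaković, J. Mohammadi, and S. Stańczak, "Strong secrecy and stealth for broadcast channels with confidential messages," arXiv:1510.09091.

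[7] P. Belzig, S. Ghosal, F. Salek, and G. Smith, "Quantum broadcast channels with mutually confidential messages," arXiv:2609.26750.

[8] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, vol. 60, no. 11, 2014; arXiv:1203.0730.

[9] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, vol. 52, no. 4, 2006.

[10] J. Hou and G. Kramer, "Informational divergence approximations to product distributions," in *Proc. Canadian Workshop Inf. Theory*, 2013; arXiv:1302.0215.

[11] A. Anshu, V. K. Devabathini, and R. Jain, "Quantum communication using coherent rejection sampling," *Phys. Rev. Lett.*, vol. 119, 120506, 2017.

[12] M. M. Wilde, "Position-based coding and convex splitting for private communication over quantum channels," arXiv:1703.01733.

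[13] M. H. Yassaee, M. R. Aref, and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," in *Proc. IEEE Int. Symp. Inf. Theory*, 2013.

[14] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[15] X. Tang, R. Liu, P. Spasojević, and H. V. Poor, "Interference assisted secret communication," arXiv:0908.2397.
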